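\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bI}{\mathbf I}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\inv}{^{-1}}

\begin{document}
\title[Short proofs for subgroups of braid groups]{Short proofs for pure braid
groups and for the embedding of type $B_n$ in type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notation}

This note gives a short proof of the theorem of Digne's paper
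[\cite{Digne}, 5.2]: the braid group of type $B_n$ embeds in that of type
$A_n$, the first generator going to a square. The proof consists of Lemma
\ref{trick} and Section \ref{embedding}, and uses only the defining relations
of the two groups. The simplest earlier proof we know is that of Bacardit and
Dicks [\cite{BD}, \S5]. They first identify the group of type $B_n$ with the
semidirect product given by Artin's action on a free group (cf.\
\cite{Manfredini}, \cite{CP}), and then apply van der Waerden's trick. We
keep the trick but use other coset representatives, which makes the whole
first step unnecessary.

The embedding is the only statement of \cite{Digne} called a theorem, but
that paper, like \cite{DG}, puts forward its results on pure braid groups:
generators, presentation, decomposition into semidirect products, and
freeness of the factors in type $B_n$. Sections \ref{generators} to
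\ref{finite} give shorter proofs of these too. For the presentation, the
method is still that of Reidemeister and Schreier, and only the bookkeeping is
lighter. Section \ref{embedding} does not depend on these three sections.

Let $(W,S)$ be a Coxeter system, $l$ its length function and $T$ its set of
reflections. The braid group $B_W$ has generators $\bs$, for $s\in S$, and
relations $\bs\bt\bs\cdots=\bt\bs\bt\cdots$, with $m_{s,t}$ factors on each
side, whenever $s\ne t$ and the order $m_{s,t}$ of $st$ is finite. The pure
braid group $P_W$ is the kernel of the projection $p:B_W\to W$. For
$I\subset S$, an element is $I$-reduced if it is the shortest one in its coset
$W_Iw$. Sections \ref{generators} to \ref{finite} use the following textbook
facts (see [\cite{Bourbaki}, IV, \S1] and [\cite{GP}, \S1.2 and \S2.1]).

\begin{enumerate}
\item[(C1)] The product $\bs_1\cdots\bs_k$ is the same for all reduced words
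$s_1\cdots s_k$ of $w$. We write it $\bw$ or $q(w)$. Hence
$q(sw)=\bs^{\pm1}\bw$ and $q(ws)=\bw\bs^{\pm1}$, the exponent being the change
in length.
\item[(C2)] A word $s_1\cdots s_k$ is reduced if and only if the $k$
reflections $s_1\cdots s_i\cdots s_1$ are distinct.
\item[(C3)] If $x$ is $I$-reduced and $s\in S$, then either $xs$ is
$I$-reduced, or $xs=rx$ with $r\in I$ and $l(xs)>l(x)$.
\item[(C4)] A double coset $W_IwW_J$ contains a unique $I$-reduced element $b$
such that $l(bs)>l(b)$ for all $s\in J$. Put $K=J\cap b\inv Ib$. The
$I$-reduced elements of the double coset are the $bu$, where $u\in W_J$ is
$K$-reduced, and $l(bu)=l(b)+l(u)$.
\end{enumerate}

Let $W$ act on the right on a set $X$, and let $G$ be a group. A
\emph{labelling} is a map $c:X\times S\to G$; we regard $c(x,s)$ as attached
to the step from $x$ to $x\cdot s$. A word in $S$, read from $x$, traces a
path, and its label is the ordered product of the labels of the steps. Here is
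van der Waerden's trick in the form we need.

\begin{lemma}\label{trick}
Assume that the two sides of each braid relation, read from any $x\in X$, have
the same label. Then $(g,x)\cdot\bs=(g\,c(x,s),x\cdot s)$ defines an action of
$B_W$ on $G\times X$. If $D$ is the stabilizer in $B_W$ of $x_0\in X$, the
formula $(1,x_0)\cdot\beta=(h(\beta),x_0)$ defines a homomorphism $h:D\to G$.
\end{lemma}
\begin{proof}
The given maps are bijections, and they satisfy the braid relations by
assumption. They commute with left multiplication by $G$, so $h$ is
multiplicative.
\end{proof}

\section{Generators of the pure braid group}\label{generators}

For $w\in W$ and $s\in S$ with $l(ws)>l(w)$, put $a_{w,s}=\bw\bs^2\bw\inv$.
These are the nontrivial elements among the $\bv\bs\,q(vs)\inv$, so they
generate $P_W$ by Schreier's lemma. One for each reflection is enough
[\cite{Digne}, 2.7]:

\begin{proposition}
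For each $t\in T$, choose $(w,s)\in W\times S$ with $t=wsw\inv$ and
$l(t)=2l(w)+1$. The corresponding elements $a_{w,s}$ generate $P_W$.
\end{proposition}
\begin{proof}
Let $H$ be the subgroup they generate. We show that every $a_{v,r}$ lies in
$H$, by induction on the length of $t=vrv\inv$. Let $(w,s)$ be the pair chosen
for $t$, let $s_1\cdots s_k$ be a reduced word of $w$, and put
$w_i=s_1\cdots s_i$. The reflections $w_{i-1}s_iw_{i-1}\inv$ are shorter than
$t$, so $a_{w_{i-1},s_i}\in H$. Since
$$\bw_{i-1}\bs_i=\bw_i\quad\text{and}\quad
\bw_{i-1}\bs_i\inv=a_{w_{i-1},s_i}\inv\bw_i,$$
every product $g=\bs_1^{\pm1}\cdots\bs_k^{\pm1}$ lies in $H\bw$.

Put $u=w\inv v=s_k\cdots s_1v$. Applying (C1) $k$ times gives $\bu=g\inv\bv$
for one such product $g$. Moreover $su=ur$, so (C1) gives
$\bs^\varepsilon\bu=\bu\br^\varepsilon$ with $\varepsilon=l(su)-l(u)$. Hence
$$a_{v,r}=g\bu\br^2\bu\inv g\inv=g\bs^2g\inv\in Ha_{w,s}H=H.\qedhere$$
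\end{proof}

Signed lifts of reduced words, such as $g=\bv\bu\inv$, are familiar from the
theory of Mikado braids (cf.\ \cite{Mikado}). Here they replace the analysis
of sequences of braid relations in [\cite{Digne}, 2.8 and 2.9].

\section{Presentation and decomposition of the groups $D_I$}

Fix $I\subset S$, with lift $\bI$, and put $D_I=p\inv(W_I)$. Let $X$ be the
set of $I$-reduced elements, identified with the $W$-set $W_I\backslash W$.
Then $D_I$ is the stabilizer of $1\in X$. By (C3) a step goes up, goes down, or
is a loop, and
\begin{equation}\label{labels}
\bx\bs\,q(x\cdot s)\inv=
\begin{cases}
1&\text{if $xs\in X$ and $l(xs)>l(x)$,}\\
a_{xs,s}&\text{if $l(xs)<l(x)$,}\\
\br&\text{if $xs=rx$ with $r\in I$.}
\end{cases}
\end{equation}
By Schreier's lemma, $D_I$ is generated by $\bI$ and the $a_{b,s}$ with
$bs\in X$.

Call $(b,s,t)$ a \emph{corner} if $b\in X$, if $s\neq t$ are elements of $S$
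with $m=m_{s,t}$ finite, and if $bs$ and $bt$ are longer than $b$. Given a
corner, put $b_j=b\,sts\cdots$ and $b'_j=b\,tst\cdots$, with $j$ letters after
$b$. Write $a_j=a_{b_j,\,b_j\inv b_{j+1}}$ for $0\le j<m$, and define $a'_j$
in the same way from the $b'_j$. The following is [\cite{Digne}, 3.6].

\begin{proposition}\label{presentation}
The group $D_I$ is presented by the generators $\bI$ and $a_{b,s}$
$(bs\in X)$, the braid relations of $\bI$, and the following relations for
each corner $(b,s,t)$. If $bs,bt\in X$,
\begin{equation*}
a_{m-1}\cdots a_{m-i}=a'_{i-1}\cdots a'_0\qquad(1\le i\le m).\tag{1}
\end{equation*}
If $bs\in X$ and $bt=rb$ with $r\in I$,
\begin{equation*}
\br\,a_{m-2}\cdots a_{m-i-1}=a_{i-1}\cdots a_0\,\br\qquad(1\le i\le m-1).\tag{2}
\end{equation*}
\end{proposition}
\begin{proof}
Label the steps by the symbols on the right of \eqref{labels}. We compare the
labels of the two sides of the braid relation of $J=\{s,t\}$ on an orbit of
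$W_J$ in $X$. With $b$ and $K$ as in (C4), the orbit has one of three shapes.

If $K=J$, it is a point with two loops. We read the braid relation of
$bJb\inv\subset I$, and $b=1$ gives all the braid relations of $\bI$.

If $K=\emptyset$, it is a $2m$-gon. From $b'_i$, one word climbs to the top
and then descends $i$ steps, while the other descends $i$ steps to $b$ and
then climbs. We read (1). The vertices $b_i$ are covered by exchanging $s$
and $t$.

If $K$ has one element, say $t$, the orbit is a segment
$b_0,\dots,b_{m-1}$ with a loop at each end. Both loops have the same label
$\br$, since $bt=rb$ gives $rb_{m-1}=b'_m=b_m$. From $b_i$, one word climbs,
loops and descends $i$ steps, while the other descends $i$ steps, loops and
climbs. We read (2).

Let $G$ be the group defined by the stated presentation. We have just seen
that its relations are exactly the hypothesis of Lemma \ref{trick}, so we
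obtain $h:D_I\to G$. The relations hold in $D_I$, because products of the left
sides of \eqref{labels} along a path telescope. This gives a surjection
$\pi:G\to D_I$. Upward steps have label $1$, so $(g,1)\cdot\bb=(g,b)$ for
$b\in X$. It follows that $h\pi$ fixes each $a_{b,s}$, and it also fixes each
$\br\in\bI$. Thus $\pi$ is injective.
\end{proof}

\begin{corollary}
The group $P_W$ is presented by all the $a_{b,s}$ and the relations $(1)$ for
$I=\emptyset$.
\end{corollary}

The value $i=m$, present in [\cite{Digne}, 3.6] but omitted in
[\cite{Digne}, 3.7], is needed here. In type $A_1\times A_1$ it makes $\bs^2$
and $\bt^2$ commute.

Let $U_I$ be the normal closure in $D_I$ of the $a_{b,s}$ with $bs\in X$. The
next statement is [\cite{Digne}, 3.8 and 3.10]. We prove it without the
presentation and without any case distinction in rank two.

\begin{proposition}
The natural map $B_{W_I}\to B_W$ is injective, and
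$$D_I=U_I\rtimes B_{W_I},\qquad P_W=U_I\rtimes P_{W_I}.$$
Hence a chain $\emptyset=I_0\subset\dots\subset I_n=S$ gives
$P_W=U_n\rtimes(U_{n-1}\rtimes(\cdots\rtimes U_1))$, where $U_j$ is the group
$U_{I_{j-1}}$ formed in $B_{W_{I_j}}$.
\end{proposition}
\begin{proof}
Label each loop $xs=rx$ by $\br\in B_{W_I}$, and all other steps by $1$. Read
a reduced word $s_1\cdots s_k$ from $x$. If after $i$ steps we are at $y$ and
have met the labels $\br_1,\dots,\br_j$, then
$xs_1\cdots s_i=r_1\cdots r_jy$. So if the $i$-th step is the $j$-th loop,
$$r_1\cdots r_j\cdots r_1=x(s_1\cdots s_i\cdots s_1)x\inv.$$
By (C2) these reflections are distinct, and by (C2) again the word
$r_1r_2\cdots$ is reduced. The label of the whole path is therefore the lift
of the $W_I$-component of $xs_1\cdots s_k$. In particular it is the same for
both sides of a braid relation.

Lemma \ref{trick} gives $h:D_I\to B_{W_I}$, which fixes each $\br\in\bI$ and
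kills $U_I$. Since $\bI$ and $U_I$ generate $D_I$, this proves the injectivity
and the first decomposition. The others follow because $U_I\subset P_W$.
\end{proof}

The map $h$ is the known retraction onto a parabolic subgroup, and its effect
on sequences of reflections is described in \cite{Godelle} and \cite{DGM}.
Those papers check the braid relations by classifying the intersections of a
parabolic subgroup with a dihedral one. Above, (C1) takes the place of that
step.

\section{Free factors in finite type}\label{finite}

In types $A_n$ and $B_n$, number the generators $s_1,\dots,s_n$ along the
diagram, with $m_{s_1,s_2}=4$ in type $B_n$, and take $I=S-\{s_n\}$. In type
$I_2(m)$, let $I$ consist of one generator. The following is
[\cite{Digne}, 4.3].

\begin{proposition}
In these three cases $U_I$ is free on the $a_{b,s}$ with $bs\in X$.
\end{proposition}
\begin{proof}
The set $X$ consists of the prefixes $x_0,\dots,x_N$ of a single word:
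respectively $s_n\cdots s_1$, $s_n\cdots s_2s_1s_2\cdots s_n$, and an
alternating word of length $m-1$. So there is no relation (1). As in
\cite{Digne}, we take partial products as new generators: $z_j$ is the label,
for \eqref{labels}, of the descent from $x_j$ to $x_0$, and $z_0=1$.

Fix $r\in I$. Pushing $r$ through the word from left to right shows that the
segments whose loops are labelled $\br$ cut the word into consecutive pieces.
In type $I_2(m)$ there is one piece. For $r=s_k$ the pieces are single letters,
with these exceptions: $s_{k+1}s_k$ in type $A_n$; $s_{k+1}s_k$ and
$s_ks_{k+1}$ in type $B_n$ if $k\ge2$; and $s_2s_1s_2$ in type $B_n$ if $k=1$.
On a piece from $x_d$ to $x_e$, the relations (2) read
$\br z_ez_{e-i}\inv\br\inv=z_{d+i}z_d\inv$. By induction along the word,
starting from $z_0=1$, they are together equivalent to the relations
$$\br z_j\br\inv=z_d\,z_{d+e-j}\inv\,z_e\qquad(d\le j\le e).$$
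The right sides define an automorphism $\theta_r$ of the free group $F$ on
$z_1,\dots,z_N$. It suffices to show that the $\theta_r$ satisfy the braid
relations of $\bI$, for then \ref{presentation} is a presentation of
$F\rtimes B_{W_I}$. In type $I_2(m)$ there is nothing to check.

For $0<j<N$, let $\sigma_j$ send $z_j$ to $z_{j-1}z_j\inv z_{j+1}$ and fix the
other generators. These are Artin's automorphisms \cite{Artin}, written in the
basis of partial products, and they satisfy the relations of type $A_{N-1}$.
In type $A_n$ we have $\theta_{s_k}=\sigma_{n-k}$, and we are done. In type
$B_n$,
$$\theta_{s_1}=\sigma_{n-1}\sigma_n\sigma_{n-1},\qquad
\theta_{s_k}=\sigma_{n-k}\sigma_{n+k-1}\quad(2\le k<n),$$
which is the usual folding of a diagram of type $A$ (cf.\ \cite{Crisp}). Only
the relation of length four is not immediate. Its sides are two words of
length $10$ in $\sigma_{n-2},\dots,\sigma_{n+1}$. In $\mathfrak S_5$, the words
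for $\theta_{s_1}$ and $\theta_{s_2}$ give $(2\,4)$ and $(1\,2)(4\,5)$, so both
sides give $(1\,5)(2\,4)$. This element has length $10$, so the two sides are
equal by (C1).
\end{proof}

\section{Embedding type $B_n$ in type $A_n$}\label{embedding}

Let $W$ be the symmetric group of $X=\{0,\dots,n\}$, with $s_i$ exchanging
$i-1$ and $i$. Let $G$ be the braid group of type $B_n$, with generators
$\bt_1,\dots,\bt_n$ and relation of length four between $\bt_1$ and $\bt_2$.
Both $\bs_1^2\bs_2\bs_1^2\bs_2$ and $\bs_2\bs_1^2\bs_2\bs_1^2$ equal
$(\bs_1\bs_2\bs_1)^2$. So there is a homomorphism $\varphi:G\to B_W$ with
$\varphi(\bt_1)=\bs_1^2$ and $\varphi(\bt_i)=\bs_i$ for $i\ge2$.

\begin{theorem}\label{main}
For every $n\ge1$, the map $\varphi$ embeds the braid group of type $B_n$ in
the braid group of type $A_n$.
\end{theorem}

The case $n=1$ is clear, so assume $n\ge2$. We need two identities for the
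elements $\rho=\bt_2\cdots\bt_n$ and $\tau=\bt_1\rho$ of $G$.

\begin{lemma}\label{identities}
\begin{enumerate}
\item[(i)] For $2\le k<n$ we have $\rho\bt_k=\bt_{k+1}\rho$ and
$\tau\bt_k=\bt_{k+1}\tau$.
\item[(ii)] If $(\alpha,\beta)$ is $(\tau,\tau)$, $(\rho,\tau)$ or
$(\rho,\rho)$, then $\alpha\beta\,\bt_n=\bt_2\,\beta\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), move $\bt_k$ to the left until it meets $\bt_k\bt_{k+1}$, apply the
braid relation, and move the resulting $\bt_{k+1}$ out on the left.

For (ii), write $\alpha=u\rho$ and $\beta=v\rho$. Either $u=1$ or $u=v=\bt_1$,
so $u\bt_2v\bt_2=\bt_2v\bt_2u$. The element $\rho'=\bt_3\cdots\bt_n$ commutes
with $u$ and $v$. We have $\rho=\bt_2\rho'$, and (i) gives
$\rho'\rho\,\bt_n=\rho\,\bt_2\cdots\bt_{n-1}\bt_n=\rho^2$. Hence
$$u\rho\,v\rho\,\bt_n=u\bt_2v\,\rho'\rho\,\bt_n=u\bt_2v\bt_2\,\rho'\rho
=\bt_2v\bt_2u\,\rho'\rho=\bt_2\,v\rho\,u\rho.\qedhere$$
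\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Label the steps by $c(x,s_i)=f(i-x)$, where $f:\mathbb Z/(n+1)\to G$ is given
by
$$f(0)=\rho\inv,\qquad f(1)=\tau,\qquad f(k)=\bt_k\quad(2\le k\le n).$$
Thus a step that increases $x$ has label $\tau$, and one that decreases $x$ has
label $\rho\inv$. We check the hypothesis of Lemma \ref{trick}.

Consider first $s_is_j=s_js_i$, with $2\le|i-j|\le n-1$. The residue $k$ of
$j-i$ satisfies $2\le k<n$. If both generators fix $x$, their labels are two
of $\bt_2,\dots,\bt_n$ whose indices differ by $k$ modulo $n+1$, so they
commute. Otherwise we may assume that $s_i$ moves $x$. The labels of $s_is_j$
and $s_js_i$ are then $\tau\bt_k$ and $\bt_{k+1}\tau$ if $x=i-1$, and
$\rho\inv\bt_{k+1}$ and $\bt_k\rho\inv$ if $x=i$. They agree by
\ref{identities}(i).

Consider next $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$. If both generators fix $x$,
their labels are $\bt_k$ and $\bt_{k+1}$ for some $2\le k<n$, and these
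satisfy the same relation. Otherwise, since $f(-1)=\bt_n$, the labels are
$$\begin{array}{c|c|c}
x&s_is_{i+1}s_i&s_{i+1}s_is_{i+1}\\ \hline
i-1&\tau\,\tau\,\bt_n&\bt_2\,\tau\,\tau\\
i&\rho\inv\,\bt_2\,\tau&\tau\,\bt_n\,\rho\inv\\
i+1&\bt_n\,\rho\inv\rho\inv&\rho\inv\rho\inv\,\bt_2
\end{array}$$
and the three required equalities are the three cases of
\ref{identities}(ii).

We obtain a homomorphism $h$ from the stabilizer of $0$ in $B_W$ to $G$. This
stabilizer contains $\varphi(G)$, and
$$h(\bs_1^2)=f(1)f(0)=\tau\rho\inv=\bt_1,\qquad h(\bs_i)=f(i)=\bt_i\quad(i\ge2).$$
So $h\varphi$ is the identity of $G$.
\end{proof}

\begin{remark}
The labels come from taking powers of $\delta=\bs_1\cdots\bs_n$ as coset
representatives. Classically, $\delta\bs_i\delta\inv=\bs_{i+1}$ for $i<n$ and
$\delta^{n+1}$ is central. Hence
$\varphi(c(x,s_i))=\delta^{-x}\bs_i\,\delta^{\,x\cdot s_i}$, which explains why
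the label depends only on $i-x$. These products telescope along a path, so
$\varphi h$ is also the identity. We thus recover the known fact that
$\varphi(G)$ is the whole stabilizer of $0$, of index $n+1$. The element $\tau$
is the rotation in Kent and Peifer's description of the annular braid group
\cite{KP}. Part (i) of \ref{identities} and the cases $\alpha=\beta$ of part
(ii) are standard properties of such rotations.
\end{remark}

\end{document}
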